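\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainThm}{Theorem}
\renewcommand{\themainThm}{\Alph{mainThm}}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}

\title[Real toric Lagrangians and the Frobenius map]{The Quantum Homology of Real Toric Lagrangians via the Frobenius Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a monotone symplectic toric manifold of minimal Chern number at least 2. Haug's theorem states that its real Lagrangian $R$ is wide over $\Z_2$, and that the quantum homology rings of $R$ and $X$ are isomorphic after doubling degrees. We give a short proof. The isomorphism is obtained by squaring a class on $R$ and then inverting the closed--open map, which is injective when the coefficients record full homology classes. The only holomorphic discs that have to be examined are those of Maslov index 2 through one point.
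\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}
Let $(X,\omega)$ be a closed monotone symplectic toric manifold of dimension $2n$. By Delzant's theorem we may regard $X$ as a smooth Fano toric variety, with complex structure $J_0$, invariant K\"ahler form $\omega$ and toric divisors $D_1,\dots,D_N$. Conjugation of the coordinates on the open orbit $(\C^*)^n$ extends to an anti-holomorphic and anti-symplectic involution $\tau$ of $X$. The \emph{real Lagrangian} is
\[
R:=\operatorname{Fix}\tau .
\]
It is monotone, and its minimal Maslov number $N_R$ equals the minimal Chern number $C_X$ of $X$ (see Section \ref{sec:doubles}). Our standing assumption is $C_X\geq 2$.

\subsection{Main result}
Put $\Lambda_R=\Z_2[t^{-1},t]$ and $\Lambda_X=\Z_2[q^{-1},q]$, with $|t|=-N_R$ and $|q|=-2C_X$. We write $QH(R;\Lambda_R)$ for the Lagrangian quantum homology of Biran and Cornea, and $QH(X;\Lambda_X)$ for the quantum homology of $X$. This paper gives a new proof of the main theorem of \cite{Haug}.

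\begin{mainThm}[Haug]\label{thm:main}
Let $X$ be a monotone symplectic toric manifold with $C_X\geq2$, and let $R$ be its real Lagrangian.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item There is a canonical isomorphism of graded $\Lambda_R$--modules
\[
QH(R;\Lambda_R)\cong H(R;\Z_2)\otimes\Lambda_R .
\]
\item There is a canonical ring isomorphism
\[
QH(R;\Lambda_R)\cong QH(X;\Lambda_X)
\]
which doubles degrees. It is the only ring isomorphism taking $t$ to $q$ and each $[D_i\cap R]$ to $[D_i]$.
\end{enumerate}
\end{mainThm}

Here is the idea. The action of the ambient quantum homology on the unit of $QH(R)$ defines a ring homomorphism $\phi:QH(X)\to QH(R)$, the closed--open map. A count of discs of Maslov index 2 shows that the classes $[D_i\cap R]$ survive to $QH(R)$, and that
\[
\phi\bigl([D_i]\bigr)=[D_i\cap R]*[D_i\cap R].
\]
These classes generate $QH(R)$ and commute with each other. In characteristic 2 it follows that squaring is a ring endomorphism of $QH(R)$ with values in the image of $\phi$. If $\phi$ is injective, the desired isomorphism is
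\[
a\longmapsto \phi^{-1}(a*a).
\]
Injectivity depends on the coefficients, as the following example shows.

\begin{example}
Take $X=\C P^1\times\C P^1$, and let $A$ and $B$ be the classes of the two rulings. Over $\Lambda_X$ we have $A*A=B*B=q$, and $\phi(A+B)=t+t=0$. If each ruling is given its own quantum variable, the relations become $A*A=q_1$ and $B*B=q_2$. The quantum homology is then the integral domain $\Z_2[A^{\pm1},B^{\pm1}]$, and $\phi$ is injective.
\end{example}

The general case is similar. Over the group ring of $H_2(X;\Z)$, Batyrev's relations express every quantum variable through the divisor classes. Comparing transcendence degrees then shows that $\phi$ is injective. We construct the isomorphism over this larger ring and specialise at the end.

The proof quotes three standard inputs: the mod 2 cohomology rings of $X$ and $R$, Batyrev's relations for $X$, and the general theory of the pearl complex. The first two say nothing about Lagrangian Floer theory, and the third applies to every monotone Lagrangian of minimal Maslov number at least 2.

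\subsection{Previous results}
The proof in \cite{Haug} treats pearly trajectories of all Maslov indices, using $J_0$ and $\tau$--invariant Morse data. It does not need Batyrev's relations. It does need a description of all real discs in homogeneous coordinates, a regularity theorem for $J_0$, an analysis of the discs fixed by reflection, and a comparison of disc and sphere counts. None of these steps appears here. We keep Haug's idea of pairing a disc with its reflection, but apply it only to a finite set on which reflection acts freely.

Hyvrier \cite{Hyv} derived the multiplicative relations of $QH(R)$ from Lagrangian Seidel elements, taking wideness from \cite{Haug}; see also Charette--Cornea \cite{CC}. The work closest to ours is that of Tonkonog \cite[\S1.3]{Ton}. Using these results, he showed that the closed--open map is the composition of the Frobenius map with Haug's isomorphism. Smith \cite[\S1.4]{Smith} extended this formula to a larger coefficient ring, over which the closed--open map becomes injective. The link with the Frobenius map and the benefit of larger coefficients are therefore due to these authors. What we add is the converse direction. We check the formula directly on divisor classes, prove injectivity without knowing the ring $QH(R)$, and use the formula to \emph{define} the isomorphism. No Lagrangian Seidel elements are needed.

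Deducing wideness from generation in low degree is an argument of Buhovsky \cite{Buh} and Biran--Cornea \cite[Theorem 1.2.2]{BC2}. It already gives wideness of $R$ when $N_R\geq3$. Counts of index 2 discs like those in Section \ref{sec:pearl} are familiar for Lagrangian tori \cite{Cho,BC3}. Obtaining regularity from a group action is also a known device; see for instance \cite{EL}.

\subsection{Organisation of the paper}
Section \ref{sec:toric} collects the facts about toric manifolds that we use. Section \ref{sec:discs} deals with the discs of Maslov index 2, and Section \ref{sec:pearl} computes their contribution to the pearl complex. Section \ref{sec:proof} deduces Theorem \ref{thm:main} by algebra.

\section{Toric Manifolds and their Real Parts}\label{sec:toric}

Coefficients are in $\Z_2$ unless stated otherwise. From now on we use Poincar\'e duality to grade everything cohomologically. Thus $QH^j(R)=QH_{n-j}(R)$ and $QH^j(X)=QH_{2n-j}(X)$. A map doubles the cohomological degree exactly when it doubles the homological one.

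\subsection{The cohomology rings}
Recall that $H^*(X;\Z)$ is torsion free, and that $H_2(X;\Z)$ is a lattice of rank $k=N-n$ generated by the torus-invariant spheres \cite{Ful}. Let $z_i\in H^2(X)$ and $x_i\in H^1(R)$ be dual to $D_i$ and $D_i\cap R$. The following description is classical; see \cite{Jur} or \cite[Theorem 4.14]{DJ}.

\begin{thm}\label{thm:classical}
The rings $H^*(X)$ and $H^*(R)$ are generated by the $z_i$ and the $x_i$ respectively, with the same relations. Hence $x_i\mapsto z_i$ defines a ring isomorphism $\kappa:H^*(R)\to H^{2*}(X)$.
\end{thm}

In particular $R$ is connected.

\subsection{Doubles}\label{sec:doubles}
Let $D\subset\C$ be the closed unit disc. The \emph{reflection} of a map $u:(D,\partial D)\to(X,R)$ is $\bar u(\zeta)=\tau(u(\bar\zeta))$. The two discs glue to a sphere $u^\sharp$, the \emph{double} of $u$. If $u$ is $J_0$--holomorphic, then so are $\bar u$ and $u^\sharp$. On homology, doubling is the homomorphism
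\[
\delta:H_2(X,R;\Z)\to H_2(X;\Z),\qquad [c]\mapsto[c-\tau_*c].
\]
It satisfies $\delta[u]=\delta[\bar u]=[u^\sharp]$, $c_1([u^\sharp])=\mu(u)$ and $\omega([u^\sharp])=2\omega(u)$. In particular $R$ is monotone.

On each torus-invariant sphere, $\tau$ acts as the usual conjugation of $\C P^1$. Such a sphere is therefore a double, which gives $N_R=C_X$. Moreover $\tau$ reverses its orientation, so $\delta$ sends the image of any $\beta\in H_2(X;\Z)$ to $2\beta$.

\begin{lem}\label{lem:topology}
For every $x\in H^1(R)$ and every disc $u$,
\[
\kappa(x)|_R=x\cup x\qquad\text{and}\qquad\langle\kappa(x),[u^\sharp]\rangle=\langle x,[\partial u]\rangle .
\]
\end{lem}

\begin{proof}
Both identities are additive in $x$, so we may take $x=x_i$. The involution $\tau$ lifts to an anti-linear involution of $L=\mathcal O(D_i)$. Its fixed set is a real line bundle $L_\R\to R$. The defining section of $D_i$ is real and vanishes transversely along $D_i\cap R$, so $w_1(L_\R)=x_i$. As $L|_R\cong L_\R\oplus L_\R$, we get $z_i|_R=w_2(L|_R)=x_i\cup x_i$. The degree of $L$ on $u^\sharp$ is the Maslov index of the pair $(u^*L,u^*L_\R)$. This index is odd exactly when $L_\R$ is non-orientable along $\partial u$.
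\end{proof}

\subsection{Coefficients and Batyrev's relations}
We use two copies of the group ring $\Z_2[H_2(X;\Z)]$. The first, $\Gamma_R$, has monomials $t^\beta$ of degree $c_1(\beta)$. The second, $\Gamma_X$, has monomials $q^\beta$ of degree $2c_1(\beta)$. They specialise to $\Lambda_R$ and $\Lambda_X$ by
\begin{equation}\label{eq:specialise}
t^\beta\mapsto t^{c_1(\beta)/N_R},\qquad q^\beta\mapsto q^{c_1(\beta)/C_X}.
\end{equation}

\begin{thm}[Batyrev's relations \cite{Bat,Giv,CS}]\label{thm:batyrev}
The classes $z_i$ are invertible in $QH(X;\Gamma_X)$. For every $\beta\in H_2(X;\Z)$ we have, with respect to the quantum product,
\[
q^\beta=\prod_{i=1}^N z_i^{\,D_i\cdot\beta}.
\]
\end{thm}

The form proved in \cite[Theorem 1.3]{CS}, for monotone toric $X$ with $C_X\geq2$, is
\[
\prod_{d_i>0}z_i^{d_i}=q^\beta\prod_{d_i<0}z_i^{-d_i},\qquad d_i=D_i\cdot\beta,
\]
for every $\beta$ that is non-negative on the K\"ahler cone. It is stated there over $\R$. Both sides are integral and $H^*(X;\Z)$ is torsion free, so it holds over $\Z$ and hence over $\Z_2$. Since the fan is complete, there is such a $\beta$ with all $d_i>0$, and this makes each $z_i$ invertible. The formula then extends to all $\beta$, because the classes covered by \cite{CS} generate $H_2(X;\Z)$.

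\section{Real Discs of Maslov Index Two}\label{sec:discs}

Fix a point $p\in R$ in the open orbit of $X$. For an $\omega$--compatible almost complex structure $J$, let $\M(J)$ be the set of $J$--holomorphic discs $u:(D,\partial D)\to(X,R)$ with $\mu(u)=2$ and $u(1)=p$, modulo the automorphisms of $D$ fixing $1$. This set is empty if $C_X\geq3$.

\begin{lem}\label{lem:discs}
\leavevmode
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item The set $\M(J_0)$ is finite. For $J$ near $J_0$ there is a bijection $\M(J)\to\M(J_0)$ under which each disc, suitably parametrised, converges smoothly to its partner as $J\to J_0$.
\item Reflection is an involution of $\M(J_0)$ without fixed points.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u\in\M(J_0)$ and $v=u^\sharp$.

(i) The vector fields of the $(\C^*)^n$--action give a map of sheaves $\mathcal O^{\oplus n}\to v^*TX$ on $\C P^1$. It is an isomorphism at the point $1$, which maps to $p$, so its cokernel has finite support. Hence $H^1(\C P^1;v^*TX)$ is a quotient of $H^1(\C P^1;\mathcal O^{\oplus n})=0$. An element of the cokernel of the linearised Cauchy--Riemann operator at $u$ is a holomorphic $u^*T^*X$--valued 1--form with a real boundary condition. It extends by reflection to $\C P^1$, and so vanishes by Serre duality. Thus $u$ is regular.

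Near $u$, the discs with one boundary marked point therefore form a manifold of dimension $n+2-2=n$. Evaluation at the marked point is a submersion to $R$ at $u$, because $(\R^*)^n$ acts on these discs and has an open orbit through $p$. So $\M(J_0)$ is cut out transversely and has dimension zero. No bubbling can occur, since every non-constant disc has Maslov index at least 2 and every non-constant sphere contributes at least 4. Gromov compactness and the implicit function theorem now give (i).

(ii) We have $c_1(v)=2<2C_X$, so $v$ is not multiply covered. It therefore has an open dense set of injective points \cite[Proposition 2.5.1]{MS}. If $\bar u$ were a reparametrisation of $u$, the two open hemispheres would have the same image under $v$, and neither could contain an injective point.
\end{proof}

\begin{rem}
Some restriction on the curves is needed for regularity. The blow-up of $\C P^3$ at a point is toric Fano with $C_X=2$. A line in its exceptional divisor has normal bundle $\mathcal O(1)\oplus\mathcal O(-1)$, so the double covers of that line are not regular. Hence the regularity of $J_0$ for all spheres, asserted in Theorem 5.1 of the arXiv version of \cite{Haug}, does not hold in that generality. Nothing here depends on it.
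\end{rem}

\section{The Pearl Complex in Low Degrees}\label{sec:pearl}

\subsection{Definitions}
We recall the constructions of Biran and Cornea. The moduli spaces are described in \cite[\S2]{BC1}. For general coefficient rings, see \cite[\S4.2]{BC1} and \cite[Theorem A]{BC2}.

Let $f,f':R\to\R$ and $h:X\to\R$ be Morse functions, each with a metric making it Morse--Smale. Write $\Phi_r$ for the negative gradient flow of $f$. The degree of a critical point $c$ is the codimension of its unstable manifold $W(c)$. The closure of $W(c)$ adds only unstable manifolds of higher codimension. A \emph{Morse chain} $a$ is a sum of distinct critical points, and $W(a)$ is the union of their unstable manifolds.

The pearl complex is $\mathcal C(f)=\Z_2\langle\operatorname{Crit}f\rangle\otimes\Gamma_R$. It carries three operations.
\begin{itemize}
\item The differential $d$ counts strings of non-constant $J$--holomorphic discs joined by flow lines, which enter each disc at $-1$ and leave it at $1$.
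\item The product $*:\mathcal C(f)\otimes\mathcal C(f')\to\mathcal C(f)$ counts configurations of two incoming strings and one outgoing string. They are attached in a fixed cyclic order to the boundary of a \emph{special} disc.
\item The action $b\circledast(\cdot)$ of a Morse chain $b$ of $h$ counts strings in which one \emph{special} disc sends its centre to $W(b)$.
\end{itemize}
Special discs may be constant. A configuration of total class $\lambda$ has weight $t^{\delta\lambda}$. We use the following properties.

\begin{enumerate}
\item[(P1)] For Morse data in general position, the operations are defined for a dense set of $J$, which we call generic. The configurations with $\lambda=0$ give the Morse differential $\partial$, the cup product, and the action of $H^*(X)$ by restriction. All other terms have coefficients of degree at least 2. Likewise, the comparison chain maps between different data are the Morse continuation maps plus terms with coefficients of degree at least 2. They identify the homologies canonically, respecting $*$ and $\circledast$.
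\item[(P2)] The homology $QH(R;\Gamma_R)$ is an associative unital $\Gamma_R$--algebra. If $f$ has a single local maximum, that point represents the unit. The action $\circledast$ makes $QH(R;\Gamma_R)$ an algebra over $QH(X;\Gamma_X)$, with $q^\beta$ acting by the weight of the class $\beta$, namely $t^{2\beta}$.
\end{enumerate}
By (P2), the closed--open map
\[
\phi:QH(X;\Gamma_X)\to QH(R;\Gamma_R),\qquad \phi(b)=b\circledast1,
\]
is a unital ring homomorphism with $\phi(q^\beta)=t^{2\beta}$.

\subsection{Squares of classes of degree one}
The next proposition is all that we need to know about holomorphic discs.

\begin{prop}\label{prop:key}
Every Morse cycle of degree 1 is a cycle in the pearl complex. This defines a canonical linear map $H^1(R)\to QH^1(R;\Gamma_R)$, $x\mapsto\hat x$, and
\begin{equation}\label{eq:key}
\hat x*\hat x=\phi(\kappa(x))\qquad\text{for all }x\in H^1(R).
\end{equation}
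\end{prop}

If $C_X\geq3$, there are no quantum terms in these degrees, and the proposition follows at once from Lemma \ref{lem:topology}. The proof below covers all $C_X\geq 2$.

\begin{proof}
\emph{Step 1: the Morse data.} Choose $f$ with $p$ as its only local maximum, and with all unstable manifolds transverse to the loops $u|_{\partial D}$, $u\in\M(J_0)$. Then each set
\[
E_u=\{s\in\partial D\mid u(s)\notin W(p)\}
\]
is finite and does not contain $1$. Next choose $f'$ and $h$ in general position as in (P1), with unstable manifolds transverse to the following finite list. For $f'$, only the items with values in $R$ are meant.
\begin{enumerate}
\item[(a)] The intersections of stable and unstable manifolds of $f$. These include the critical points.
\item[(b)] For $u\in\M(J_0)$: the disc $u$, its boundary loop, and the map $(s,r)\mapsto\Phi_{-r}(u(s))$ on $\partial D\times(0,\infty)$.
\item[(c)] For $u\in\M(J_0)$ and $s\in E_u$: the point $u(s)$, its backward flow line, and the restriction of $u$ to the hyperbolic geodesic from $s$ to $1$.
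\end{enumerate}
By Sard's theorem, each of these choices can be made by moving a function and its metric by a generic diffeomorphism, fixed near $p$ in the case of $f$. Finally, take a generic $J$ close to $J_0$.

\emph{Step 2: the configurations.} Let $e$ and $a$ be Morse chains of $f$ of degree 1. Let $a'$ be one of $f'$ of degree 1, and $b$ one of $h$ of degree 2. The chains $de$, $a*a'$ and $b\circledast p$ have degree 2. Each of their quantum terms is therefore a multiple of $p$, and comes from a configuration with exactly one non-constant disc $u$, of Maslov index 2.

A flow line that ends at the maximum $p$ is constant, so the last disc of the configuration sends $1$ to $p$. This disc cannot be a constant special disc. For the product, one of the two incoming strings is a bare flow line, and we would get $p\in W(a)\cup W(a')$. For the action we would get $p\in W(b)$. Both are excluded by Step 1. Hence $u$ comes last and $u\in\M(J)$. In the product and the action, $u$ is either the special disc itself, or is reached from a constant special disc along a flow line of $f$. This gives
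\begin{align}
de&=\partial e+\sum_{u\in\M(J)}n_u(e)\;t^{\delta[u]}p,\label{eq:d}\\
a*a'&=a\cup a'+\sum_{u\in\M(J)}\Bigl(m_u+\ell_u\bigl(W(a)\cap W(a')\bigr)\Bigr)t^{\delta[u]}p,\label{eq:prod}\\
b\circledast p&=b|_R+\sum_{u\in\M(J)}\Bigl(\nu_u+\ell_u\bigl(W(b)\cap W(p)\bigr)\Bigr)t^{\delta[u]}p.\label{eq:mod}
\end{align}
Here $a\cup a'$ and $b|_R$ denote the classical terms, which are Morse chains of $f$. The coefficients are the following numbers mod 2.
\begin{itemize}
\item $n_u(e)$ counts the $s\in\partial D$ with $u(s)\in W(e)$.
\item $m_u$ counts the pairs $(s,s')$ with $u(s)\in W(a)$ and $u(s')\in W(a')$ such that $1,s,s'$ lie on $\partial D$ in the prescribed cyclic order.
\item $\nu_u$ counts the interior points $\zeta$ with $u(\zeta)\in W(b)$ such that the geodesic from $1$ through $\zeta$ ends in $u^{-1}(W(p))$.
\item $\ell_u(Y)$ counts the $(s,r)\in\partial D\times(0,\infty)$ with $\Phi_{-r}(u(s))\in Y$.
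\end{itemize}

\emph{Step 3: replacing $J$ by $J_0$.} For $u\in\M(J_0)$, Step 1 ensures that these numbers count transverse solutions. By (c), the two conditions involving the open set $W(p)$ then hold automatically. In particular $\nu_u=\#u^{-1}(W(b))$.

Consider a sequence of solutions for discs converging to $u$. It can fail to have a subsequence converging to a solution for $u$ only in the following ways, and Step 1 rules out each of them.
\begin{itemize}
\item A point of an unstable manifold converges to one of higher codimension. This gives an intersection of negative expected dimension.
\item Two boundary marked points meet, the interior point reaches $\partial D$, or the flow time $r$ tends to $0$. Then $\overline{W(e)}$, $\overline{W(a)}$ or $\overline{W(a')}$ contains $p$, or $\overline{W(a')}$ meets $u(E_u)$, or $\overline{W(b)}$ meets $u(\partial D)$.
\item The flow time tends to $\infty$. In \eqref{eq:prod}, the initial point of the flow line then converges to a critical point of $f$ in $\overline{W(a')}$. In \eqref{eq:mod}, it converges to a point of $\overline{W(b)}$ that is a critical point of $f$, or lies on a backward flow line from (c), or lies on a flow line from $p$ to a critical point of degree 1. These sets have dimension at most 1, whereas $W(b)$ has codimension 2.
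\end{itemize}
So the numbers are finite and unchanged by a small perturbation of $u$. By Lemma \ref{lem:discs}(i), for $J$ close enough to $J_0$ we may evaluate the sums \eqref{eq:d}--\eqref{eq:mod} over $\M(J_0)$.

\emph{Step 4: pairing the discs.} By Lemma \ref{lem:discs}(ii), $\M(J_0)$ splits into pairs $\{u,\bar u\}$. The two discs of a pair have the same weight, and they trace the same boundary loop in opposite directions. The numbers $n_u$ and $\ell_u$ do not depend on the direction, so their contributions cancel. In particular
\begin{equation}\label{eq:dzero}
de=\partial e\qquad\text{for every Morse chain $e$ of $f$ of degree 1.}
\end{equation}
For degree reasons, the comparison maps have no quantum terms on Morse chains of degree at most 1, and $d=\partial$ on Morse chains of degree 0. So for any data, a Morse cycle of degree 1 is a pearl cycle, and its pearl class depends only on its class in $H^1(R)$. This defines $x\mapsto\hat x$.

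Now let $a$ and $a'$ be cycles representing $x$, and let $b$ be a cycle representing $\kappa(x)$. A pair of boundary points mapping to $W(a)$ and $W(a')$ is correctly ordered for exactly one of $u$ and $\bar u$. The discs $u$ and $\bar u$ are also the two halves of $u^\sharp$. Hence, in $\Z_2$,
\[
m_u+m_{\bar u}=\langle x,[\partial u]\rangle^2=\langle x,[\partial u]\rangle,
\qquad
\nu_u+\nu_{\bar u}=\langle\kappa(x),[u^\sharp]\rangle .
\]
These agree by Lemma \ref{lem:topology}, so \eqref{eq:prod} and \eqref{eq:mod} have the same quantum terms. By the same lemma, their classical terms differ by a Morse boundary $\partial e$. This is a pearl boundary by \eqref{eq:dzero}, and \eqref{eq:key} follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Wideness}
Choose ordered monomials $w_1=1,w_2,\dots,w_r$ in the $x_i$ that form a basis of $H^*(R)$. Let $\hat w_j\in QH(R;\Gamma_R)$ be the corresponding quantum products of the $\hat x_i$.

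\begin{lem}\label{lem:basis}
The $\hat w_j$ form a $\Gamma_R$--basis of $QH(R;\Gamma_R)$, and their specialisations form a $\Lambda_R$--basis of $QH(R;\Lambda_R)$.
\end{lem}

\begin{proof}
Start with $p$ and multiply successively by Morse cycles of $f'$ representing the factors of $w_j$. By Proposition \ref{prop:key} and (P1), the result is a pearl cycle $c_j$ representing $\hat w_j$. It consists of a Morse cycle representing $w_j$ and of terms with coefficients of positive degree. Consider the $\Gamma_R$--linear chain map
\[
\bigl(H^*(R)\otimes\Gamma_R,\,0\bigr)\to\bigl(\mathcal C(f),\,d\bigr),\qquad w_j\mapsto c_j .
\]
Filter both sides by the degree of the coefficient. The filtrations are finite in each total degree. The associated graded map goes to the Morse complex tensored with $\Gamma_R$ and sends each $w_j$ to a cycle representing it, so it is a quasi-isomorphism. Hence the chain map is a quasi-isomorphism too. The same argument applies over $\Lambda_R$.
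\end{proof}

On the ambient side, the quantum products of the $z_i$ corresponding to $w_1,\dots,w_r$ form a $\Gamma_X$--basis of $QH(X;\Gamma_X)$. Indeed, they differ from the classical basis $\kappa(w_j)$ by $\Gamma_X$--multiples of classes of lower degree.

\subsection{The ring structure}

\begin{lem}\label{lem:injective}
The map $\phi:QH(X;\Gamma_X)\to QH(R;\Gamma_R)$ is injective.
\end{lem}

\begin{proof}
The symmetric algebra of $H^2(X)$ is a polynomial ring over $\Z_2$ in $k$ variables. The $z_i$ are non-zero elements of it, since they are invertible in $QH(X;\Gamma_X)$. Inverting them gives an integral domain $S$ of transcendence degree $k$, and the quantum product gives a ring homomorphism
\[
\pi:S\to QH(X;\Gamma_X).
\]
By Theorem \ref{thm:batyrev}, the image of $\pi$ contains every $q^\beta$ as well as every $z_i$. So $\pi$ is onto, and it suffices to show that $\phi\circ\pi$ is injective.

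Take a basis $\beta_1,\dots,\beta_k$ of $H_2(X;\Z)$ and elements $s_j\in S$ with $\pi(s_j)=q^{\beta_j}$. Suppose that $s\neq0$ lies in the kernel of $\phi\circ\pi$. The $k+1$ elements $s_1,\dots,s_k,s$ satisfy a non-trivial polynomial relation $F(s_1,\dots,s_k,s)=0$ over $\Z_2$. Since $S$ is a domain, we may assume that $F$ is not divisible by its last variable. Applying $\phi\circ\pi$ gives
\[
F\bigl(t^{2\beta_1},\dots,t^{2\beta_k},0\bigr)\cdot1=0\quad\text{in }QH(R;\Gamma_R).
\]
This is impossible, because the $t^{2\beta_j}$ are algebraically independent in $\Gamma_R$ and $1$ belongs to a $\Gamma_R$--basis.
\end{proof}

\begin{thm}\label{thm:frobenius}
There is a unique map $\Psi:QH(R;\Gamma_R)\to QH(X;\Gamma_X)$ such that
\[
\phi(\Psi(a))=a*a\qquad\text{for all }a.
\]
It is a degree-doubling ring isomorphism, with $\Psi(\hat x_i)=z_i$ and $\Psi(t^\beta)=q^\beta$.
\end{thm}

\begin{proof}
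The right-hand side of \eqref{eq:key} is additive in $x$. Applying \eqref{eq:key} to $x$, $y$ and $x+y$ therefore gives $\hat x*\hat y=\hat y*\hat x$. By Lemma \ref{lem:basis}, the ring $QH(R;\Gamma_R)$ is generated by the $\hat x_i$ and the $t^\beta$. So it is commutative, and $a\mapsto a*a$ is a ring endomorphism. On the generators we have
\[
\hat x_i*\hat x_i=\phi(z_i),\qquad t^\beta* t^\beta=\phi(q^\beta).
\]
Hence all squares lie in the image of $\phi$. By Lemma \ref{lem:injective}, $\Psi(a):=\phi^{-1}(a*a)$ is a well-defined ring homomorphism, and it has the stated values on the generators. In particular it doubles degrees. It identifies $\Gamma_R$ with $\Gamma_X$, and takes the basis $\hat w_j$ to the corresponding basis of quantum products of the $z_i$. So it is bijective.
\end{proof}

\subsection{End of the proof}
By Lemma \ref{lem:basis}, the specialisation \eqref{eq:specialise} identifies the ring $QH(R;\Gamma_R)\otimes_{\Gamma_R}\Lambda_R$ with $QH(R;\Lambda_R)$. The analogous statement for $X$ holds by definition. Since $N_R=C_X$, the map $\Psi$ descends to a degree-doubling ring isomorphism
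\[
\overline\Psi:QH(R;\Lambda_R)\to QH(X;\Lambda_X),\qquad t\mapsto q,\quad \hat x_i\mapsto z_i .
\]
These values determine it, because $t^{\pm1}$ and the $\hat x_i$ generate. It is canonical, because $\Psi$ is defined in terms of $*$ and $\phi$ alone, and both commute with the identifications between different choices of data. This proves (ii).

The composition
\[
\Theta:\ QH(R;\Lambda_R)\xrightarrow{\ \overline\Psi\ }H^*(X)\otimes\Lambda_X\xrightarrow{\ \kappa^{-1}\otimes(q\mapsto t)\ }H^*(R)\otimes\Lambda_R
\]
is a degree-preserving $\Lambda_R$--linear isomorphism, and it too involves no choices. This proves (i). \qed

\begin{rem}
To leading order, $\Theta$ is the identity: it sends the class of a pearl cycle $a_0+a_1t+a_2t^2+\cdots$ to $[a_0]$ plus positive powers of $t$. This holds for the cycles $c_j$ by construction, and the proof of Lemma \ref{lem:basis}, run over $\Z_2[t]$, reduces the general case to them. The ring isomorphism described in \cite{Haug} also sends $t$ to $q$ and $[D_i\cap R]$ to $[D_i]$, so it coincides with $\overline\Psi$.
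\end{rem}

\begin{thebibliography}{99}

\bibitem{Bat} V.~Batyrev, \emph{Quantum cohomology rings of toric manifolds}, Ast\'erisque \textbf{218} (1993), 9--34.

\bibitem{BC1} P.~Biran and O.~Cornea, \emph{A Lagrangian quantum homology}, in: New perspectives and challenges in symplectic field theory, CRM Proc. Lecture Notes \textbf{49}, Amer. Math. Soc., 2009, 1--44; arXiv:0808.3989.

\bibitem{BC2} P.~Biran and O.~Cornea, \emph{Rigidity and uniruling for Lagrangian submanifolds}, Geom. Topol. \textbf{13} (2009), 2881--2989; arXiv:0808.2440.

\bibitem{BC3} P.~Biran and O.~Cornea, \emph{Lagrangian topology and enumerative geometry}, Geom. Topol. \textbf{16} (2012), 963--1052; arXiv:1011.2271.

\bibitem{Buh} L.~Buhovsky, \emph{The Maslov class of Lagrangian tori and quantum products in Floer cohomology}, J. Topol. Anal. \textbf{2} (2010), 57--75; arXiv:math/0608063.

\bibitem{CC} F.~Charette and O.~Cornea, \emph{Categorification of Seidel's representation}, Israel J. Math. \textbf{211} (2016), 67--104; arXiv:1307.7235.

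\bibitem{Cho} C.-H.~Cho, \emph{Products of Floer cohomology of torus fibers in toric Fano manifolds}, Comm. Math. Phys. \textbf{260} (2005), 613--640.

\bibitem{CS} K.~Cieliebak and D.~Salamon, \emph{Wall crossing for symplectic vortices and quantum cohomology}, Math. Ann. \textbf{335} (2006), 133--192; arXiv:math/0209170.

\bibitem{DJ} M.~Davis and T.~Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. \textbf{62} (1991), 417--451.

\bibitem{EL} J.~D.~Evans and Y.~Lekili, \emph{Floer cohomology of the Chiang Lagrangian}, Selecta Math. (N.S.) \textbf{21} (2015), 1361--1404.

\bibitem{Ful} W.~Fulton, \emph{Introduction to toric varieties}, Ann. of Math. Studies \textbf{131}, Princeton Univ. Press, 1993.

\bibitem{Giv} A.~Givental, \emph{A mirror theorem for toric complete intersections}, in: Topological field theory, primitive forms and related topics, Progr. Math. \textbf{160}, Birkh\"auser, 1998, 141--175.

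\bibitem{Haug} L.~Haug, \emph{On the quantum homology of real Lagrangians in Fano toric manifolds}, Int. Math. Res. Not. (2013), no.~14, 3171--3220; arXiv:1108.5605.

\bibitem{Hyv} C.~Hyvrier, \emph{Lagrangian circle actions}, Algebr. Geom. Topol. \textbf{16} (2016), 1309--1342; arXiv:1307.8196.

\bibitem{Jur} J.~Jurkiewicz, \emph{Torus embeddings, polyhedra, $k^*$--actions and homology}, Dissertationes Math. \textbf{236} (1985).

\bibitem{MS} D.~McDuff and D.~Salamon, \emph{$J$--holomorphic curves and symplectic topology}, Amer. Math. Soc. Colloq. Publ. \textbf{52}, 2004.

\bibitem{Smith} J.~Smith, \emph{Hochschild cohomology of the Fukaya category via Floer cohomology with coefficients}, SIGMA \textbf{22} (2026), 013; arXiv:2308.03438.

\bibitem{Ton} D.~Tonkonog, \emph{The closed-open string map for $S^1$--invariant Lagrangians}, Algebr. Geom. Topol. \textbf{18} (2018), 15--68; arXiv:1504.01621.

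\end{thebibliography}

\end{document}
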